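\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathsf A}
\newcommand{\myS}{\mathsf S}
\newcommand{\SC}{\mathsf S^{\mathsf C}}
\newcommand{\Sp}{\overline{\mathsf S}}
\newcommand{\Ss}{\widehat{\mathsf S}}
\newcommand{\MCB}{\mathsf{MCB}}
\newcommand{\DSC}{\mathsf{DSC}}
\newcommand{\UNC}{\mathsf{UNC}}
\newcommand{\MCBp}{\overline{\MCB}}
\newcommand{\DSCp}{\overline{\DSC}}
\newcommand{\MCBs}{\widehat{\MCB}}
\newcommand{\DSCs}{\widehat{\DSC}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{thm}[assumption]{Theorem}
\newtheorem{prop}[assumption]{Proposition}
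\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{defn}[assumption]{Definition}

\title{Inference for Isotonic Score Decompositions\\ under Serial Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop inference for the miscalibration and discrimination components of a scoring function when forecasts are recalibrated by isotonic regression. This case was left open by Dimitriadis and Puke (2026), who treat linear recalibration. We give a necessary and sufficient condition for joint asymptotic normality of the components. It always holds for means and expectiles, and it holds for quantiles if the population fit is unique. For the squared error and the check loss, the mixing and moment conditions are the usual ones for a Diebold--Mariano test. No density is needed, and the calibration curve need not be smooth or monotone. We then construct a confidence interval, for isotonic or linear recalibration, that is valid uniformly over all distributions obeying these bounds, including those with zero components or non-unique fits. At regular distributions it is asymptotically the Wald interval. Finally, for bounded mean forecasts with mixing coefficients of order $j^{-a}$, the worst-case overfitting bias is $T^{-\min\{2/3,\,a/(a+1)\}}$ up to logarithmic factors.
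\end{abstract}

\section{Introduction}

A forecast can score badly because it carries little information, or because it reports its information on the wrong scale. Score decompositions separate these two causes. They write the average score of forecaster $i$ as
\[
\myS_i=\MCB_i-\DSC_i+\UNC .
\]
Miscalibration ($\MCB$) is the gain from recalibrating the forecast. Discrimination ($\DSC$) is the advantage of the recalibrated forecast over the best constant. Uncertainty ($\UNC$) is the score of that constant.

Comparing two forecasters component by component requires the sampling distribution of these terms. Dimitriadis and Puke (2026, henceforth DP) derive it for linear recalibration. The widely used CORP decomposition (Dimitriadis, Gneiting and Jordan, 2021; Gneiting and Resin, 2023) relies on isotonic regression instead. DP note that its asymptotic behavior is unknown, especially for time series, and that overfitting might invalidate inference. This paper determines when it does, and gives a procedure that is valid either way.

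\subsection{Motivational example}

Let $X_{1t}$ be uniform on $(-1,1)$, let $X_{2t}=\frac53X_{1t}^3$, and let $Y_t$ equal $X_{2t}$ plus independent centered noise. The two mean forecasts contain the same information, but only the second is calibrated. Table~\ref{tab:ex} shows their population components, which follow from $\E X_{1t}^{2j}=1/(2j+1)$.

\begin{table}[h]
\centering
\caption{Population components under the squared error.}\label{tab:ex}
\smallskip
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Linear recalibration}&\multicolumn{2}{c}{Isotonic recalibration}\\
&$\MCB_i$&$\DSC_i$&$\MCB_i$&$\DSC_i$\\
\midrule
Forecaster 1&$0$&$21/63$&$4/63$&$25/63$\\
Forecaster 2&$0$&$25/63$&$0$&$25/63$\\
\bottomrule
\end{tabular}
\end{table}

A regression on $(1,X_{it})$ finds both forecasts calibrated and attributes the whole score difference to discrimination. Isotonic regression attributes it, correctly, to miscalibration. A cubic regressor would repair this particular example, but isotonic regression handles every increasing distortion without a choice of regressors.

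\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, extends the normal limit in Theorem 3.4 of DP from linear to isotonic recalibration and characterizes exactly when that limit holds. It allows serial dependence, non-smooth scores, unbounded outcomes, forecasts with atoms, and calibration curves that are not monotone. The theorem also covers the linear case. There it needs none of the positivity, interior-point, Hessian or density conditions of DP.

Second, Theorem~\ref{thm:ci} gives one confidence interval for any linear combination of the components. DP use separate limit laws for zero and positive components, and combine the resulting pointwise tests. Our interval needs no such distinction, and its coverage error vanishes uniformly. It is valid even where asymptotic normality fails. The construction rests on one inequality: the overfitting bias, multiplied by the square root of the sample size, is almost decreasing in the sample size. The bias in the full sample can therefore be bounded by the bias in short blocks, which can be estimated.

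Third, we show that the results are close to the best possible. Theorem~\ref{thm:rate} and Proposition~\ref{prop:lower} determine the worst-case order of the bias for bounded forecasts, which changes at the mixing exponent $a=2$. Proposition~\ref{prop:lower} also shows that no uniformly valid interval can be shorter than ours by a fixed power of $T$, unless it uses knowledge of $a$. Proposition~\ref{prop:tail} finds the exact tail condition for quantile forecasts with independent data. A finite variance of the scores turns out to be insufficient.

\subsection{Literature}

Score decompositions go back to Murphy (1973), and DP is the work closest to ours. Our starting point combines two known facts. Consistent scores are mixtures of elementary scores (Ehm et al., 2016), and isotonic regression can be solved one threshold at a time (Jordan, M\"uhlemann and Ziegel, 2022; see also Arnold and Ziegel, 2023).

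A recalibrated score is the optimal value of a stochastic program. For independent data, Shapiro (1991) links the normality of optimal values to uniqueness of the solution. His argument gives the normal limit for linear recalibration and, since bounded monotone functions form a Donsker class, for isotonic least squares with bounded outcomes. We do not claim these special cases. For independent data, risk bounds of order $T^{-2/3}$ are also classical (Zhang, 2002; Durot, 2007). Recent results on isotonic calibration concern other targets under independence, namely a semisupervised mean (van der Laan and van der Laan, 2026) and the out-of-sample calibration error (Rossellini et al., 2026).

For dependent data we use the Rosenthal inequality of Rio (2017), and we borrow his device of attaching random signs to disjoint sets. Deb and Mukherjee (2024) study general risk minimization under $\beta$- and $\rho$-mixing. The exponent $a/(a+1)$ appears in their bounds for $a<1$. The integral in Proposition~\ref{prop:tail} is known from the Wasserstein limit theorem of del Barrio, Gin\'e and Matr\'an (1999). The rare-event construction in Proposition~\ref{prop:lower} is in the spirit of Bahadur and Savage (1956).

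Mak, Morton and Wood (1999) use batches and the monotonicity of the unscaled bias to bound optimal values. Subsampling gives pointwise valid intervals when solutions are not unique (Eichhorn and R\"omisch, 2007; Javeed and Milz, 2026). Fang and Santos (2019) use convexity for local size control. Uniformly valid procedures for related problems include the parametric model comparison test of Shi (2015) and the confidence sets for minimizers of Takatsu and Kuchibhotla (2025). Adding a small constant to a critical value for the sake of uniformity follows Andrews and Shi (2013).

\subsection{Plan of the article}

Section~\ref{sec:fund} fixes the setting, Section~\ref{sec:theory} states the results, and Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{sec:proofs}.

\section{Fundamentals of forecast evaluation}\label{sec:fund}

\subsection{Setup and notation}

We observe $Z_1,\dots,Z_T$ from a strictly stationary sequence. Each $Z_t$ contains a real outcome $Y_t$, two real forecasts $X_{1t},X_{2t}$, and any further regressors. We drop the index $t$ for a generic observation. The strong mixing coefficient at lag $j$ is
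\[
\alpha_j=\sup\big\{|\P(B\cap B')-\P(B)\P(B')|:\ B\in\sigma(Z_t,t\le0),\ B'\in\sigma(Z_t,t\ge j)\big\}.
\]
For a function $f$ of one observation, write
\[
Pf=\E f(Z),\quad P_Tf=\frac1T\sum_{t=1}^Tf(Z_t),\quad \nu_Tf=\sqrt T(P_T-P)f,\quad \sigma^2(f)=\sum_{t\in\mathbb Z}\cov\big(f(Z_0),f(Z_t)\big).
\]
The $L^s$ norm is $\|\cdot\|_s$, the positive and negative parts of $x$ are $x^\pm$, and $z_u$ is the standard normal $u$-quantile. An \emph{upper set} is $\emptyset$, $\R$, or a half-line $(x,\infty)$ or $[x,\infty)$.

\subsection{Scoring functions as mixtures over thresholds}

Let $\A\subseteq\R$ be an open interval, with closure $\overline\A$ in the extended real line. Forecasts take values in $\overline\A$. Let $V_\eta(y)$ be a measurable identification function that is nondecreasing in $\eta\in\A$, and let $H$ be a locally finite measure on $\A$ without atoms. We consider the scores
\begin{equation}\label{eq:score}
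\myS(x,y)=\int_\A\big[\1\{\eta\le x\}V_\eta^+(y)+\1\{\eta>x\}V^-_\eta(y)\big]\dd H(\eta).
\end{equation}
The main examples are the following (Ehm et al., 2016).
\begin{itemize}[nosep]
\item \emph{Means:} $V_\eta(y)=\eta-y$ and $\mathrm dH=\phi''\dd\eta$ give the Bregman score of $\phi$. The squared error has $\mathrm dH=2\dd\eta$, and QLIKE has $\mathrm dH=\eta^{-2}\dd\eta$ on $(0,\infty)$.
\item \emph{$\tau$-quantiles:} $V_\eta(y)=\1\{y<\eta\}-\tau$ and $\mathrm dH=\mathrm dG$ give $(\1\{y<x\}-\tau)(G(x)-G(y))$. Here $G$ is continuous and strictly increasing, and outcomes lie in $\A$. The check loss has $G(x)=x$.
\item \emph{$\tau$-expectiles:} $V_\eta(y)=|\1\{y<\eta\}-\tau|(\eta-y)$ and $\mathrm dH=2\dd\eta$ give the asymmetric squared error.
\end{itemize}
From now on, $V_\eta$ stands for $V_\eta(Y)$.

\section{Theory}\label{sec:theory}

\subsection{Score decompositions based on isotonic or linear recalibration}

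Let $\mathcal F_1,\mathcal F_2$ be classes of recalibrated forecasts and $\mathcal F_0$ a class of constants.
\begin{itemize}[nosep]
\item Under \emph{isotonic} recalibration, $\mathcal F_i$ consists of all $f(X_i)$ with $f:\R\to\overline\A$ nondecreasing. We take $X_0$ to be constant, so that $i=0$ needs no separate treatment.
\item Under \emph{linear} recalibration, $\mathcal F_i=\{W_i^\top\vartheta:\vartheta\in\Theta\}$ with $W_i=(1,X_i,\dots)^\top\in\R^k$ and $\Theta$ compact. The class $\mathcal F_0$ consists of the constants $r$ with $(r,0,\dots,0)^\top\in\Theta$. We assume that $\mathcal F_0\ne\emptyset$, that $X_i\in\mathcal F_i$, and that all these forecasts lie in $\overline\A$.
\end{itemize}
Put $\myS_i=\myS(X_i,Y)$, $\Sp_i=P\myS_i$ and $\Ss_{iT}=P_T\myS_i$. The recalibrated scores are
\[
\Sp_i^{\mathsf C}=\min_{f\in\mathcal F_i}P\myS(f,Y),\qquad \Ss_{iT}^{\mathsf C}=\min_{f\in\mathcal F_i}P_T\myS(f,Y).
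\]
The population components are $\MCBp_i=\Sp_i-\Sp_i^{\mathsf C}$ and $\DSCp_i=\Sp_0^{\mathsf C}-\Sp_i^{\mathsf C}$. Their estimates $\MCBs_{iT}$ and $\DSCs_{iT}$ are defined in the same way from the sample scores, and all of these terms are non-negative. In the isotonic case the estimates are the CORP components.

Fix any population minimizer $g_i\in\mathcal F_i$ and put $\SC_i=\myS(g_i,Y)$. The \emph{overfit} is
\[
R_{iT}=P_T\SC_i-\Ss_{iT}^{\mathsf C}\ \ge0 .
\]
Its mean is the downward bias of $\Ss_{iT}^{\mathsf C}$. By definition,
\begin{equation}\label{eq:exp}
\begin{aligned}
\sqrt T(\MCBs_{iT}-\MCBp_i)&=\nu_T(\myS_i-\SC_i)+\sqrt TR_{iT},\\
\sqrt T(\DSCs_{iT}-\DSCp_i)&=\nu_T(\SC_0-\SC_i)+\sqrt TR_{iT}-\sqrt TR_{0T}.
\end{aligned}
\end{equation}

\subsection{Asymptotic approximations}

The tails of the outcome enter through three functions of the threshold:
\begin{gather*}
m(\eta)=\min\{\E V_\eta^+,\E V_\eta^-\},\qquad v(\eta)=\|V_\eta\|_s,\\
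w(\eta)=\inf_{c>0}\Big\{\E\big[|V_\eta|^s\1\{|V_\eta|>c\}\big]+c^{s-1}m(\eta)\Big\}^{1/s}.
\end{gather*}
Always $w\le v$. If $|V_\eta|\le1$, as for quantiles, then $w\le m^{1/s}$.

\begin{assumption}\label{ass}
There are constants $s>2$, $a>s/(s-2)$ and $M\ge1$ such that $\alpha_j\le Mj^{-a}$ for all $j\ge1$, $\|\myS_i\|_s\le M$ for $i=1,2$, and one of the following holds.
\begin{enumerate}[nosep]
\item[(I)] Recalibration is isotonic, $v$ is finite on $\A$, and $\int w^{1-\lambda}v^\lambda\dd H\le M$ for some $\lambda\in(0,1)$.
\item[(L)] Recalibration is linear, $\Theta\subseteq[-M,M]^k$, and $(p-1)/a+p/s<1$ for some $p>\max\{k,2\}$. For $i=1,2$, the map $\vartheta\mapsto\myS(W_i^\top\vartheta,Y)$ is bounded by $M$ in $L^s$, and it is Lipschitz with a random constant whose $L^s$ norm is at most $M$.
\end{enumerate}
\end{assumption}

Condition (I) involves only the marginal law of $Y$. Section~\ref{sec:low} reduces it to moment conditions.

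Case (L) contains the low-level conditions of DP (Assumptions 3.7 and 3.10), which provide the bounds on the score and on its Lipschitz constant. Their mixing condition, as used in their proofs, is $\sum_j\alpha_j^{1/p-1/s}<\infty$ for some $s>p>k\ge2$. It gives $\alpha_j=O(j^{-a})$ with $a=ps/(s-p)$, and then $(p-1)/a+p/s<1$.

Throughout, $C$ and $\gamma$ are positive constants that may change from line to line. They depend only on the constants in the assumptions in force and, for the confidence interval, on its level and weights.

\begin{defn}\label{def:reg}
Under isotonic recalibration, problem $i$ is \emph{regular} if, for $H$-almost every $\eta$, any two upper sets $U,U'$ that minimize $P[\1_U(X_i)V_\eta]$ satisfy
\[
\sigma\big((\1_U-\1_{U'})(X_i)V_\eta\big)=0 .
\]
Under linear recalibration, it is regular if any two population minimizers $g,g'\in\mathcal F_i$ satisfy $\sigma(\myS(g,Y)-\myS(g',Y))=0$.
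\end{defn}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\alph*)]
\item For $i=0,1,2$ and some $p>2$, we have $\|\SC_i\|_s\le C$ and $\sup_T\|\sqrt TR_{iT}\|_p\le C$. The scaled bias $\sqrt T\,\E R_{iT}$ converges to a limit $b_i\ge0$, and $b_i=0$ if and only if problem $i$ is regular.
\item The vector
\[
\sqrt T\big(\MCBs_{1T}-\MCBp_1,\ \DSCs_{1T}-\DSCp_1,\ \MCBs_{2T}-\MCBp_2,\ \DSCs_{2T}-\DSCp_2\big)
\]
converges in distribution to a centered normal law if and only if problems $0,1,2$ are regular. The covariance matrix of the limit, which may be singular, is then the long-run covariance matrix of
\[
\big(\myS_1-\SC_1,\ \SC_0-\SC_1,\ \myS_2-\SC_2,\ \SC_0-\SC_2\big).
\]
\end{enumerate}
\end{thm}

The covariance matrix has the same form as in DP. In the regular case, estimating an entire monotone curve therefore has no first-order effect. Otherwise, overfitting shifts the estimates by an amount of the same order as their sampling error.

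If a population component is zero and the problems are regular, the corresponding coordinate of the limit is degenerate. The next result bounds the overfit more precisely in a bounded setting.

\begin{thm}\label{thm:rate}
Consider isotonic recalibration with $\A=(0,1)$, $|V_\eta|\le1$ and $\mathrm dH\le M\dd\eta$. Suppose that $\alpha_j\le Mj^{-a}$ for some $a>1$, and that
\begin{equation}\label{eq:slope}
\E[V_{\eta'}-V_\eta\mid X_i]\ge(\eta'-\eta)/M\quad\text{a.s., for all }\eta<\eta'\text{ in }\A .
\end{equation}
Then, for $T\ge3$,
\[
\E R_{iT}\le C(\log T)^3\,T^{-\min\{2/3,\;a/(a+1)\}}.
\]
\end{thm}

Condition~\eqref{eq:slope} is automatic for means and expectiles. For quantiles it is a lower bound on the conditional density. By \eqref{eq:exp}, the theorem bounds $\E\,\MCBs_{iT}$ when $\MCBp_i=0$, and $\E\,\DSCs_{iT}$ when $\DSCp_i=0$. The rate for independent data survives as long as $a\ge2$.

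\subsection{Testable hypotheses}

Fix weights $\omega_i$ and $\omega_i^{\mathsf C}$, and consider
\[
\theta=\sum_{i=1}^2\omega_i\Sp_i+\sum_{i=0}^2\omega_i^{\mathsf C}\,\Sp_i^{\mathsf C},\qquad
\psi=\sum_{i=1}^2\omega_i\myS_i+\sum_{i=0}^2\omega_i^{\mathsf C}\SC_i .
\]
The parameter $\theta$ can be any single component, or a difference such as $\MCBp_1-\MCBp_2$ or $\DSCp_1-\DSCp_2$. Let $\widehat\theta$ be its sample version. For a set $I$ of time points, let $\widehat\theta(I)$ and $\Ss_i^{\mathsf C}(I)$ be computed from the observations in $I$ alone.

Put $n=\lfloor\sqrt T\rfloor$ and $K=\lfloor T/n\rfloor$. Let $I_1,\dots,I_K$ be the first $K$ consecutive blocks of length $n$, and let $I_*$ be their union. Define
\begin{align*}
\widehat b&=\sqrt n\sum_{i=0}^2|\omega_i^{\mathsf C}|\Big(\Ss_i^{\mathsf C}(I_*)-\frac1K\sum_{j=1}^K\Ss_i^{\mathsf C}(I_j)\Big),\\
\widehat\sigma&=\sqrt{\frac\pi2}\,\Big(\frac{\sqrt n}K\sum_{j=1}^K|\widehat\theta(I_j)-\widehat\theta|+\widehat b\Big).
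\end{align*}
The statistic $\widehat b$ measures the gain from fitting each block separately, so it is non-negative. For a level $\beta\in(0,1)$ and $\varepsilon\in(0,1]$, set
\begin{equation}\label{eq:ci}
\widehat\kappa=\inf_{0<u<\beta}\Big\{z_{1-(\beta-u)/2}\,\widehat\sigma+\frac{\widehat b}u\Big\},\qquad
\mathcal C_T(\varepsilon)=\Big[\widehat\theta-\frac{\widehat\kappa+\varepsilon}{\sqrt T},\ \widehat\theta+\frac{\widehat\kappa+\varepsilon}{\sqrt T}\Big].
\end{equation}
The infimum divides the error probability between the Gaussian term and the overfit.

\begin{thm}\label{thm:ci}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\alph*)]
\item For all $T\ge3$ and $\varepsilon\in(0,1]$,
\[
\P\big(\theta\notin\mathcal C_T(\varepsilon)\big)\le\beta+CT^{-\gamma}/\varepsilon,\qquad \E\,\widehat\kappa\le C .
\]
In particular, $\mathcal C_T(1/\log T)$ has asymptotic coverage at least $1-\beta$, uniformly over all laws that satisfy Assumption~\ref{ass} with given constants.
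\item If every problem $i$ with $\omega_i^{\mathsf C}\neq0$ is regular, then $\widehat\sigma\to\sigma(\psi)$ and $\widehat\kappa\to z_{1-\beta/2}\,\sigma(\psi)$ in probability. If also $\sigma(\psi)>0$, the coverage of $\mathcal C_T(1/\log T)$ tends to exactly $1-\beta$.
\end{enumerate}
\end{thm}

Rejecting when $0\notin\mathcal C_T(1/\log T)$ gives tests of equal miscalibration and of equal discrimination. They control size uniformly, for smooth and non-smooth scores alike, and whether or not the components are zero. By part (b), the plain Wald interval $\widehat\theta\pm z_{1-\beta/2}\widehat\sigma/\sqrt T$ is also valid at each regular law with $\sigma(\psi)>0$.

\subsection{Low-level conditions for means, expectiles and quantiles}\label{sec:low}

\begin{prop}\label{prop:low}
Consider isotonic recalibration. Let $q>2$, let $\alpha_j=O(j^{-a})$ for some $a>q/(q-2)$, and let $\E\,\myS_i^q<\infty$ for $i=1,2$. Then Assumption~\ref{ass} holds in each of the following cases:
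\begin{enumerate}[label=(\roman*),nosep]
\item a quantile score, with $\E|G(Y)|^q<\infty$;
\item the squared or asymmetric squared error, with $\E|Y|^{2q}<\infty$;
\item QLIKE, with $\E[Y^{2q}+Y^{-2q}]<\infty$;
\item the Brier or logarithmic score, with $Y\in[0,1]$.
\end{enumerate}
For means and expectiles, every problem is regular. For quantiles, problem $i$ is regular if its population fit is a.s.\ unique, and for independent data this is also necessary. The fit is unique, for example, if $\P(\eta\le Y<\eta'\mid X_i)>0$ a.s.\ for all $\eta<\eta'$ in $\A$.
\end{prop}

In cases (i) and (ii), the moment condition says that the score of a constant forecast has a finite $q$th moment. These are the textbook conditions for a central limit theorem for average scores (White, 2001, Theorem 5.20), and hence for the test of Diebold and Mariano (1995).

\subsection{Sharpness of the results}

For independent data, a Diebold--Mariano test needs only finite variances. One might hope that the same is true for the isotonic components. For quantiles it is not.

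\begin{prop}\label{prop:tail}
Consider independent data, isotonic recalibration, and a quantile score with $\E|G(Y)|<\infty$. Let $F$ be the distribution function of $Y$, and put $J=\int\sqrt{F(1-F)}\dd G$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $J<\infty$, then $\sqrt T\,\E R_{iT}$ has a finite limit for every forecast, and this limit is zero exactly in the regular case. For forecasts whose scores have finite variance, the vector in Theorem~\ref{thm:main}(b) is tight. It has the normal limit stated there if all three problems are regular.
\item If $J=\infty$, there is a bounded forecast for which $\sqrt T(\MCBs_{T}-\MCBp)$ is not tight.
\end{enumerate}
\end{prop}

For the check loss, a tail $\P(|Y|>y)\asymp(y\log y)^{-2}$ gives a finite variance and $J=\infty$.

\begin{prop}\label{prop:lower}
Consider the Brier score and isotonic recalibration. For $a>1$, let $\mathcal P_a$ be the class of stationary laws with binary outcomes, forecasts in $[0,1]$, and $\alpha_j\le2j^{-a}$.
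\begin{enumerate}[label=(\alph*),nosep]
\item There is $c>0$ such that, for each large $T$, some law in $\mathcal P_a$ has $\MCBp=0$ and
\[
\E\,\MCBs_T=\E R_T\ge cT^{-\min\{2/3,\,a/(a+1)\}}.
\]
\item Let $\beta<1/2$. Suppose that a sequence of intervals for $\DSCp$ has asymptotic coverage at least $1-\beta$ uniformly over $\mathcal P_a$. Let the outcomes be independent Bernoulli$(1/4)$ variables and let $X\equiv1/4$. Then, for some $c>0$, the interval has length at least $cT^{-a/(a+1)}$ with probability bounded away from zero.
\end{enumerate}
\end{prop}

Part (a) shows that the exponent in Theorem~\ref{thm:rate} is optimal. Each class $\mathcal P_a$ satisfies Assumption~\ref{ass} with $s$ large, and $a/(a+1)\to1/2$ as $a\to1$. By part (b), an interval that is valid for all admissible constants cannot have length $O_\P(T^{-1/2-\gamma})$ for a fixed $\gamma>0$, even at this simple boundary point. This is the reason for letting $\varepsilon$ in \eqref{eq:ci} decay only logarithmically.

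\section{Conclusion}\label{sec:concl}

Isotonic score decompositions admit the same first-order inference as linear ones, under standard time series conditions. Normality fails exactly when the population problem has ties with non-zero long-run variance. The interval \eqref{eq:ci} remains valid in that case and at the boundary.

Some questions remain. We bound the isotonic components at the boundary but do not derive their non-degenerate limit laws, and the factor $(\log T)^3$ in Theorem~\ref{thm:rate} may be unnecessary. Near the boundary, the pointwise tests of DP for linear recalibration can detect smaller differences than our uniform test. Finally, we have not studied finite-sample performance. Since $\widehat b$ may decay slowly, we expect \eqref{eq:ci} to be conservative in moderate samples.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
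\item Andrews, D. W. K. and Shi, X. (2013). Inference based on conditional moment inequalities. \emph{Econometrica} 81, 609--666.
\item Arnold, S. and Ziegel, J. (2023). Isotonic conditional laws. arXiv:2307.09032.
\item Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.
\item Davydov, Y. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13, 691--696.
\item Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.
\item del Barrio, E., Gin\'e, E. and Matr\'an, C. (1999). Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.} 27, 1009--1071.
\item Diebold, F. X. and Mariano, R. S. (1995). Comparing predictive accuracy. \emph{J. Bus. Econom. Statist.} 13, 253--263.
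\item Dimitriadis, T., Gneiting, T. and Jordan, A. I. (2021). Stable reliability diagrams for probabilistic classifiers. \emph{Proc. Natl. Acad. Sci.} 118, e2016191118.
\item Dimitriadis, T. and Puke, M. (2026). Statistical inference for score decompositions. arXiv:2603.04275.
\item Durot, C. (2007). On the $L_p$-error of monotonicity constrained estimators. \emph{Ann. Statist.} 35, 1080--1104.
\item Ehm, W., Gneiting, T., Jordan, A. and Kr\"uger, F. (2016). Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. \emph{J. R. Stat. Soc. B} 78, 505--562.
\item Eichhorn, A. and R\"omisch, W. (2007). Stochastic integer programming: limit theorems and confidence intervals. \emph{Math. Oper. Res.} 32, 118--135.
\item Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. \emph{Rev. Econ. Stud.} 86, 377--412.
\item Gneiting, T. and Resin, J. (2023). Regression diagnostics meets forecast evaluation: conditional calibration, reliability diagrams, and coefficient of determination. \emph{Electron. J. Stat.} 17, 3226--3286.
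\item Javeed, A. and Milz, J. (2026). Statistical inference for scenario-based dynamic optimization under uncertainty. arXiv:2607.14965.
\item Jordan, A. I., M\"uhlemann, A. and Ziegel, J. F. (2022). Characterizing the optimal solutions to the isotonic regression problem for identifiable functionals. \emph{Ann. Inst. Statist. Math.} 74, 489--514.
\item Mak, W.-K., Morton, D. P. and Wood, R. K. (1999). Monte Carlo bounding techniques for determining solution quality in stochastic programs. \emph{Oper. Res. Lett.} 24, 47--56.
\item Murphy, A. H. (1973). A new vector partition of the probability score. \emph{J. Appl. Meteorol.} 12, 595--600.
\item Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.
\item Rossellini, R., Barber, R. F., Ren, Z. and Soloff, J. A. (2026). An analysis of binary isotonic regression: degrees of freedom and implications for calibration. arXiv:2607.27301.
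\item Shapiro, A. (1991). Asymptotic analysis of stochastic programs. \emph{Ann. Oper. Res.} 30, 169--186.
\item Shi, X. (2015). A nondegenerate Vuong test. \emph{Quant. Econ.} 6, 85--121.
\item Takatsu, K. and Kuchibhotla, A. K. (2025). Honest inference for stochastic optimization. arXiv:2501.07772.
\item van der Laan, L. and van der Laan, M. (2026). Calibeating prediction-powered inference. arXiv:2604.21260.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item White, H. (2001). \emph{Asymptotic Theory for Econometricians}, revised edition. Academic Press.
\item Zhang, C.-H. (2002). Risk bounds in isotonic regression. \emph{Ann. Statist.} 30, 528--555.
\end{list}}

\appendix
\section{Proofs}\label{sec:proofs}

When only one forecast is involved, we drop the index $i$. We write $\1_U=\1_U(X)$ and $|U|=\P(X\in U)$.

\subsection{Preliminaries}

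We use two published inequalities. The first is due to Davydov (1968). If $\xi$ and $\zeta$ depend on observations that are at least $j$ periods apart, and $1/r+1/r'<1$ with $r,r'\le\infty$, then
\begin{equation}\label{eq:dav}
|\cov(\xi,\zeta)|\le C\alpha_j^{1-1/r-1/r'}\|\xi\|_r\|\zeta\|_{r'} .
\end{equation}
Put $\varrho^2(f)=\sum_{t\in\mathbb Z}|\cov(f(Z_0),f(Z_t))|$. By \eqref{eq:dav}, $\varrho(f)\le C\|f\|_{s'}$ for every $s'>2$ with $a>s'/(s'-2)$. Also $|\var(\nu_Tf)-\sigma^2(f)|\le C\|f\|_s^2T^{-\gamma}$, and likewise for covariances.

The second is Theorem 6.3 of Rio (2017). For $p>2$, it implies
\[
\E|\nu_Tf|^p\le C_p\,\varrho(f)^p+C_p\,T^{1-p/2}\int_0^1\alpha^{-1}(u)^{p-1}Q(u)^p\dd u .
\]
Here $\alpha^{-1}(u)=1+\#\{j\ge1:2\alpha_j>u\}$, and $Q$ is the upper-tail quantile function of $|f-Pf|$. In our setting $\alpha^{-1}(u)\le Cu^{-1/a}$ and $Q(u)\le2\|f\|_su^{-1/s}$. Fix $p>2$ with $(p-1)/a+p/s<1$. Such a $p$ exists because $1/a+2/s<1$, and in case (L) we take the one from the assumption. Then
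\begin{equation}\label{eq:ros}
\E|\nu_Tf|^p\le C\varrho(f)^p+CT^{1-p/2}\|f\|_s^p\le C\|f\|_s^p .
\end{equation}

To handle atoms of $X$, we add independent uniform variables $E_t$ to the observations. This does not increase the mixing coefficients. Let $D_t=\P(X>x)+E_t\P(X=x)$, evaluated at $x=X_t$. Then $D_t$ is uniform on $(0,1)$, and for every upper set $U$,
\begin{equation}\label{eq:sand}
\1\{D_t<|U|\}\le\1_U(X_t)\le\1\{D_t\le|U|\}.
\end{equation}

The first lemma is the threshold-wise solution of Jordan, M\"uhlemann and Ziegel (2022), in the form that we need.

\begin{lemma}\label{lem:thr}
Let $Q$ be a law of $(X,Y)$ with $Q|V_\eta|<\infty$ for all $\eta$. There is a nondecreasing $g:\R\to\overline\A$ such that $\{g\ge\eta\}$ minimizes $Q[\1_UV_\eta]$ over upper sets $U$, for all but countably many $\eta$. Moreover,
\[
\min_{f\ \mathrm{nondecreasing}}Q\,\myS(f(X),Y)=Q\,\myS(g(X),Y)=\int\min_UQ[\1_UV_\eta+V_\eta^-]\dd H(\eta).
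\]
\end{lemma}

\begin{proof}
Upper sets are totally ordered, so a minimizing sequence has a monotone subsequence. By dominated convergence its limit is a minimizer. Likewise, the union $U_\eta^+$ and the intersection $U_\eta^-$ of all minimizers are minimizers.

Let $\eta<\eta'$, and suppose that $B=U_{\eta'}^+\setminus U_\eta^+$ is nonempty. Then $Q[\1_BV_\eta]\le Q[\1_BV_{\eta'}]\le0$. So $U_{\eta'}^+$ is a minimizer at $\eta$, which contradicts the maximality of $U_\eta^+$. Hence $U_\eta^+$ decreases in $\eta$. By a symmetric argument, so does $U_\eta^-$.

Put $g(x)=\sup\{\eta:x\in U_\eta^+\}$, with $\sup\emptyset=\inf\A$. Then $g$ is nondecreasing and $\{g>\eta\}\subseteq U_\eta^+\subseteq\{g\ge\eta\}$. The outer sets differ by a $Q$-null set for all but countably many $\eta$. Finally, \eqref{eq:score} and Tonelli's theorem give, for every nondecreasing $f$,
\[
Q\,\myS(f(X),Y)=\int Q\big[\1\{f(X)\ge\eta\}V_\eta+V_\eta^-\big]\dd H(\eta).
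\]
The function $g$ minimizes the integrand for $H$-almost every $\eta$, because $H$ has no atoms.
\end{proof}

Under (I), the population minimum is at most $\int m\dd H$, and it is finite by Lemma~\ref{lem:env} below. The last display then shows that, for any population minimizer $g$, the set $U_\eta=\{g\ge\eta\}$ minimizes $P[\1_UV_\eta]$ for $H$-almost every $\eta$. Applying the lemma to $P_T$ gives
\begin{equation}\label{eq:R}
R_T=\int R_T(\eta)\dd H(\eta),\qquad R_T(\eta)=\max_UP_T\big[(\1_{U_\eta}-\1_U)V_\eta\big]\ge0 .
\end{equation}

\subsection{Maximal inequalities and Gaussian approximation}

Call a class $\mathcal L$ of functions \emph{tame with size $v$} if $\|\ell\|_s\le v$ on $\mathcal L$ and the following holds for every integer $N\ge1$. The class is a union of at most $N$ cells, $P\ell$ attains its minimum on each cell, and for all $T$,
\begin{equation}\label{eq:tame}
\Big\|\max_{\text{cells}}\ \sup_{\ell,\ell'\in\text{cell}}|\nu_T(\ell-\ell')|\Big\|_p\le Cv\,(N^{-\gamma}+T^{-\gamma}).
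\end{equation}
Taking $N=1$ and using \eqref{eq:ros} gives $\|\sup_\ell|\nu_T\ell|\|_p\le Cv$. Subtracting a fixed member of the class preserves tameness and at most doubles the size.

\begin{lemma}\label{lem:tame}
For every function $\xi$ of $(Z,E)$ in $L^s$, the class $\{\1_U\xi:U\text{ an upper set}\}$ is tame with size $\|\xi\|_s$. Under (L), each class $\{\myS(f,Y):f\in\mathcal F_i\}$ is tame with size $M$.
\end{lemma}

\begin{proof}
Choose $l$ with $2^l\le N<2^{l+1}$. A cell consists of the sets $U$ for which $|U|$ lies in a given closed dyadic interval of length $2^{-l}$. Cells are closed under monotone limits, so $P[\1_U\xi]$ attains its minimum on each nonempty cell. To prove \eqref{eq:tame}, we may assume that $\xi\ge0$ and $\|\xi\|_s=1$.

Let $\Delta_j$ be the maximum of $|\nu_T(\xi\1\{D\in I\})|$ over the dyadic intervals $I$ of length $2^{-j}$. We first show that
\begin{equation}\label{eq:Delta}
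\|\Delta_j\|_p\le C(2^{-\gamma j}+T^{-\gamma}).
\end{equation}
Fix $r\le j$ and give the intervals $I$ independent random signs $e_I$. For each dyadic interval $B$ of length $2^{-r}$, put $f_B=\xi\sum_{I\subseteq B}e_I\1\{D\in I\}$. For $I\subseteq B$, we have $\nu_T(\xi\1\{D\in I\})=\E_e[e_I\nu_Tf_B]$. Jensen's inequality therefore gives $\Delta_j^p\le\E_e\sum_B|\nu_Tf_B|^p$.

Now fix the signs. Choose $s'\in(2,s)$ with $a>s'/(s'-2)$. By H\"older's inequality,
\[
\max_B\varrho(f_B)\le C\max_B\|f_B\|_{s'}\le C2^{-r(1/s'-1/s)}.
\]
For a lag $t$, let $\epsilon_B=\pm1$ be the sign of $\cov(f_B(Z_0),f_B(Z_t))$, and let $e'_B$ be new independent random signs. Then
\[
\sum_B|\cov(f_B(Z_0),f_B(Z_t))|=\E_{e'}\cov\Big(\sum_Be_B'f_B(Z_0),\sum_Be_B'\epsilon_Bf_B(Z_t)\Big).
\]
The $f_B$ have disjoint supports, so both sums have modulus $\xi$. By \eqref{eq:dav}, the right-hand side is at most $C\alpha_{|t|}^{1-2/s}$ for $t\ne0$, and it is at most $1$ for $t=0$. Hence $\sum_B\varrho(f_B)^2\le C$. Inequality \eqref{eq:ros} now yields
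\[
\E\Delta_j^p\le C2^{-r(p-2)(1/s'-1/s)}+C2^rT^{1-p/2}.
\]
The choice $r=\min\{j,\lfloor\frac{p-2}4\log_2T\rfloor\}$ proves \eqref{eq:Delta}.

Put $L=\max\{l,\lceil\log_2T\rceil\}$, and let $U$ lie in the cell with left endpoint $u_0$. Within that cell, choose a dyadic interval $I=[u',u'+2^{-L}]$ that contains $|U|$. Almost surely no $D_t$ is a dyadic rational, so \eqref{eq:sand} gives $0\le\1_U-\1\{D\le u'\}\le\1\{D\in I\}$. If $0\le f\le h$, then $|\nu_Tf|\le|\nu_Th|+\sqrt T\,Ph$. Also, $(u_0,u']$ is a union of at most one dyadic interval of each length $2^{-j}$, $l<j\le L$. Therefore
\[
\big|\nu_T\big(\xi(\1_U-\1\{D\le u_0\})\big)\big|\le\sum_{l<j\le L}\Delta_j+\Delta_L+\sqrt T\,2^{-L(1-1/s)} .
\]
The last term is at most $T^{1/s-1/2}$, and the sum has at most $\lceil\log_2T\rceil$ terms. So \eqref{eq:Delta} gives \eqref{eq:tame}, after decreasing $\gamma$.

Under (L), write $\ell_\vartheta=\myS(W_i^\top\vartheta,Y)$. By \eqref{eq:ros}, $\|\nu_T(\ell_\vartheta-\ell_{\vartheta'})\|_p\le C\|\vartheta-\vartheta'\|$. A maximal $2^{-j}$-separated subset of $\Theta$ has at most $C2^{jk}$ points. The largest increment between nearby points of consecutive such nets thus has $L^p$ norm at most $C2^{-j(1-k/p)}$. Since $p>k$ and the paths are continuous, chaining bounds the modulus of continuity at distance $\delta$ by $C\delta^{1-k/p}$ in $L^p$. As cells, take the intersections of $\Theta$ with at most $N$ closed cubes of side $CN^{-1/k}$. The argument for $\mathcal F_0$ is the same.
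\end{proof}

\begin{lemma}\label{lem:env}
Under (I), $\|\SC\|_s\le2\int w\dd H\le2M$. If $U_\eta$ is a population minimizer at $\eta$, then $\|\sqrt TR_T(\eta)\|_p\le Cw(\eta)$.
\end{lemma}

\begin{proof}
Write $V=V_\eta$ and $m=m(\eta)$. Splitting according to whether $|V|>c$ shows that
\begin{equation}\label{eq:w}
|\xi|\le|V|\ \text{ and }\ \E|\xi|\le2m\quad\Longrightarrow\quad\|\xi\|_s\le2w(\eta).
\end{equation}
The variable $\1_{U_\eta}V+V^-$ lies between $0$ and $|V|$. Comparing $U_\eta$ with $\emptyset$ and with $\R$ shows that its mean is at most $m$. Minkowski's inequality and $w\le v$ give the first claim. This applies first to the function $g$ of Lemma~\ref{lem:thr}, so the population minimum is finite, and then to any minimizer.

For the second claim, assume that $m=\E V^-$. The other case follows on replacing $(X,V)$ by $(-X,-V)$ and passing to complements. Let $u_*$ be the largest $u\in[0,1]$ with $\E[V^+\1\{D\le u\}]\le m$. By continuity, equality holds at $u_*$. Put
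\[
\widetilde V=V^+\1\{D\le u_*\}-V^-.
\]
Then $\widetilde V\le V$, and $\|\widetilde V\|_s\le2w(\eta)$ by \eqref{eq:w}.

Since $P[\1_{U_\eta}V]\le0$, we have $P[\1_{U_\eta}V^+]\le m$, and so $|U_\eta|\le u_*$. Hence $\1_{U_\eta}\widetilde V=\1_{U_\eta}V$ a.s. If $|U|\le u_*$, then $P[\1_U\widetilde V]=P[\1_UV]\ge P[\1_{U_\eta}V]$. If $|U|>u_*$, then
\[
P[\1_U\widetilde V]=m-P[\1_UV^-]\ge0\ge P[\1_{U_\eta}V].
\]
Thus $U_\eta$ also minimizes $P[\1_U\widetilde V]$. It follows that
\begin{equation}\label{eq:trunc}
\sqrt TR_T(\eta)\le\sqrt T\max_UP_T\big[(\1_{U_\eta}-\1_U)\widetilde V\big]\le2\sup_U|\nu_T(\1_U\widetilde V)| .
\end{equation}
Lemma~\ref{lem:tame} completes the proof.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $f=(f_1,\dots,f_N)$ with $\max_i\|f_i\|_s\le1$. Let $\Gamma$ be centered Gaussian with the long-run covariance matrix $\Sigma$ of $f$. If $\Phi:\R^N\to\R$ is $1$-Lipschitz for the maximum norm, then
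\[
|\E\Phi(\nu_Tf)-\E\Phi(\Gamma)|\le CN^3T^{-\gamma}.
\]
\end{lemma}

\begin{proof}
We use Bernstein blocks and Lindeberg's method. Decreasing $p$ if necessary, assume that $p\le3$. We may also assume that $T$ is large. Put $\rho=(1-2/p)/4$, $K=\lfloor T^\rho\rfloor$ and $r=\lfloor\sqrt T\rfloor$. Take $K$ blocks of length $\lfloor T/K\rfloor-r$, separated by gaps of length $r$, and let $B_j$ be the contribution of block $j$ to $\nu_Tf$. Each coordinate of $\nu_Tf-\sum_jB_j$ has $L^2$ norm at most $C(Kr/T)^{1/2}\le CT^{-\gamma}$.

Let $\Gamma_1,\dots,\Gamma_K$ be independent $\mathcal N(0,\Sigma/K)$ vectors, independent of the data. The entries of $\var(B_j)-\Sigma/K$ are at most $CT^{-\gamma}/K$ in modulus. By \eqref{eq:ros}, the coordinates of $B_j$ and $\Gamma_j$ have $L^p$ norm at most $CK^{-1/2}$.

For $h\le1$, let $\Phi_h$ be the convolution of $\Phi$ with $\mathcal N(0,h^2I_N)$. Then $|\Phi-\Phi_h|\le Nh$, and the partial derivatives of $\Phi_h$ of order $o=1,2,3$ are bounded by $Ch^{1-o}$. Its second-order Taylor remainder at an increment $y$ is therefore at most $Ch^{-2}(\sum_i|y_i|)^p$.

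Put $W_j=\sum_{l<j}B_l+\sum_{l>j}\Gamma_l$. Expand $\E\Phi_h(W_j+B_j)-\E\Phi_h(W_j+\Gamma_j)$ around $W_j$. Given the Gaussian vectors, $W_j$ and $B_j$ depend on observations at least $r$ periods apart. Apply \eqref{eq:dav} to the first- and second-order terms, and sum over $j$. This gives
\[
\Big|\E\Phi_h\Big(\sum_jB_j\Big)-\E\Phi_h(\Gamma)\Big|\le CN^3h^{-2}\big(K\alpha_r^{1-2/p}+T^{-\gamma}+K^{1-p/2}\big).
\]
Since $a>1$, we have $K\alpha_r^{1-2/p}\le CT^{-\rho}$. Taking $h=T^{-\gamma'}$ with $\gamma'>0$ small enough proves the claim.
\end{proof}

The next lemma contains the monotonicity on which the confidence interval rests.

\begin{lemma}\label{lem:mono}
Let $\mathcal L$ be tame with size $v$. Suppose that $0\in\mathcal L$ and that $P\ell\ge0$ on $\mathcal L$. Put $r_T=\sqrt T\,\E\sup_{\ell}(-P_T\ell)$. Then
\[
r_T\le r_n+Cv\,n^{-\gamma}\qquad\text{for all }n\le T .
\]
The sequence $r_T$ converges. Its limit is zero if and only if $\sigma(\ell)=0$ for every $\ell\in\mathcal L$ with $P\ell=0$.
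\end{lemma}

\begin{proof}
Fix $N$, and let $\ell_j$ minimize $P\ell$ on cell $j$. For $c\ge0$, define
\[
\Phi_c(x)=\max\Big\{0,\ \max_j\,(-x_j-c\,P\ell_j)\Big\}.
\]
This function is $1$-Lipschitz in $x$ and nonincreasing in $c$. For $\ell$ in cell $j$,
\[
-\sqrt TP_T\ell\le-\nu_T\ell_j-\sqrt TP\ell_j+|\nu_T(\ell-\ell_j)| .
\]
By \eqref{eq:tame}, $r_T$ is thus within $Cv(N^{-\gamma}+T^{-\gamma})$ of $\E\Phi_{\sqrt T}((\nu_T\ell_j)_j)$. Lemma~\ref{lem:gauss} provides a Gaussian vector $\Gamma$, which does not depend on $T$, such that
\begin{equation}\label{eq:rT}
|r_T-\E\Phi_{\sqrt T}(\Gamma)|\le Cv\,(N^{-\gamma}+N^3T^{-\gamma})\qquad\text{for all }T.
\end{equation}
Apply this at $T$ and at $n$, use $\Phi_{\sqrt T}\le\Phi_{\sqrt n}$, and take $N=\lceil n^{\gamma/4}\rceil$. This proves the inequality. It implies $\limsup r_T\le\liminf r_n$, so $r_T$ converges.

Suppose that $P\ell=0$ implies $\sigma(\ell)=0$. For each $j$, either $P\ell_j>0$ or $\Gamma_j=0$ a.s. Hence $\E\Phi_{\sqrt T}(\Gamma)\to0$, and \eqref{eq:rT} gives $\lim r_T\le CvN^{-\gamma}$ for every $N$. Conversely, if $P\ell=0$, then $r_T\ge\E(-\nu_T\ell)^+\to\sigma(\ell)/\sqrt{2\pi}$ by Lemma~\ref{lem:gauss}.
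\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We prove part (a) together with the inequality
\begin{equation}\label{eq:mono}
\sqrt T\,\E R_{iT}\le\sqrt n\,\E R_{in}+Cn^{-\gamma}\qquad\text{for }n\le T .
\end{equation}
Under (L), apply Lemmas~\ref{lem:tame} and \ref{lem:mono} to the class $\{\myS(f,Y)-\SC_i:f\in\mathcal F_i\}$. Its members with mean zero correspond to the population minimizers. Since $\sigma$ is a seminorm, the criterion in Lemma~\ref{lem:mono} is regularity.

Under (I), the moment bounds follow from Lemma~\ref{lem:env}, \eqref{eq:R} and Minkowski's inequality. For almost every $\eta$, Lemma~\ref{lem:mono} applies to $\{(\1_U-\1_{U_\eta})V_\eta\}$, with size at most $2v(\eta)$. So $r_T(\eta)=\sqrt T\,\E R_T(\eta)$ converges, and its limit is zero exactly when the condition in Definition~\ref{def:reg} holds at $\eta$. Moreover, $0\le r_T(\eta)\le Cw(\eta)$. Dominated convergence gives the claims about $b_i$. Combining the two bounds on $r_T(\eta)$ gives
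\[
r_T(\eta)-r_n(\eta)\le C\min\{w(\eta),v(\eta)n^{-\gamma}\}\le Cw(\eta)^{1-\lambda}v(\eta)^\lambda n^{-\gamma\lambda}.
\]
Integrating with respect to $H$ proves \eqref{eq:mono}.

For part (b), suppose first that the three problems are regular. Then $\sqrt TR_{iT}\to0$ in $L^1$, and the limit follows from \eqref{eq:exp} and Lemma~\ref{lem:gauss}. For the converse, note that the vector is bounded in $L^p$, so it is uniformly integrable. By \eqref{eq:exp}, its mean tends to $(b_1,b_1-b_0,b_2,b_2-b_0)$. A centered limit law forces $b_0=b_1=b_2=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}]
The mean of $R_T$ does not depend on the choice of minimizer, so we use the function $g$ of Lemma~\ref{lem:thr}. Put $\Lambda=\log T$.

\emph{Step 1: a maximal inequality for disjoint intervals.} Let $J_1,J_2,\dots\subseteq[0,1]$ be finitely many closed intervals with disjoint interiors, left endpoints $u_j$, and total length at most $y$. Let $|\xi_j|\le1$, and put
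\[
O_j=\sup_{|U|\in J_j}\big|(P_T-P)\big[(\1_U-\1\{D\le u_j\})\xi_j\big]\big| .
\]
We claim that there are variables $O_j'$ with
\begin{equation}\label{eq:l2}
O_j\le O_j'+C/T,\qquad \E\sum_jO_j'^2\le C\Lambda^2y^{1-1/a}/T .
\end{equation}
We may assume that $\xi_j\ge0$ and $y\le1$. Bisect each $J_j$ a total of $\lceil\log_2T\rceil$ times. Let $Q_{jl}^2$ be the sum of $((P_T-P)[\xi_j\1\{D\in I\}])^2$ over the pieces $I$ of $J_j$ at level $l$. The decomposition in the proof of Lemma~\ref{lem:tame} gives $O_j\le2\sum_lQ_{jl}+1/T$.

Give all pieces at level $l$ independent random signs. Then $\sum_jQ_{jl}^2$ is an average of terms $((P_T-P)f)^2$, where $|f|\le1$ and $\P(f\neq0)\le y$. For such an $f$, the covariance at lag $t$ is at most $C\min\{\alpha_t,y\}$ in modulus. Summing over lags gives $\E\sum_jQ_{jl}^2\le Cy^{1-1/a}/T$. The Cauchy--Schwarz inequality proves \eqref{eq:l2}.

\emph{Step 2: splitting by distance from the threshold.} We bound the maximum in \eqref{eq:R} over $U\supseteq U_\eta$. The maximum over $U\subseteq U_\eta$ is symmetric. Put $\delta=T^{-1/3}$, and let $U_\eta=\R$ for $\eta\le0$. Split $U\setminus U_\eta$ into its part in $U_{\eta-\delta}$ and its parts in the bands $U_{\eta-2d}\setminus U_{\eta-d}$, for $d=\delta,2\delta,4\delta,\dots$ with $d<1$. Each part $B$ contributes $-P_T[\1_BV_\eta]$.

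The first part has $P[\1_BV_\eta]\ge0$, by optimality of $U_\eta$. As $\eta$ runs through a grid of step $\delta$, the sets $U_{\eta-\delta}\setminus U_\eta$ are disjoint. Apply \eqref{eq:l2} with $y=1$, integrate over the shift of the grid, and use the Cauchy--Schwarz inequality. The expected contribution of the first part, integrated over $\eta\in(0,1)$, is at most
\[
C\Lambda(\delta/T)^{1/2}+C/T\le C\Lambda T^{-2/3}.
\]

\emph{Step 3: the bands.} Fix $d$. A nonempty part in this band has the form $B=U'\setminus U_{\eta-d}$ for an upper set $U'$, with $\eta>d$. For almost every $\eta$, optimality of $U_{\eta-d}$ and \eqref{eq:slope} give $P[\1_BV_\eta]\ge d\,\P(X\in B)/M$.

Let $O_\eta(u)$ be the supremum of $|(P_T-P)[\1_BV_\eta]|$ over such sets $B$ of probability at most $u$. Along a grid of step $d$, the bands are disjoint and there are at most $2/d$ of them. Applying \eqref{eq:l2} with $y=2u/d$ and integrating over the shift gives
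\[
O_\eta(u)\le O_\eta'(u)+C/T,\qquad\int_0^1\E O_\eta'(u)^2\dd\eta\le C\Lambda^2d\,(u/d)^{1-1/a}/T .
\]
Put $u_0=d\,(Td^3)^{-a/(a+1)}$. Sorting the sets $B$ by their probability bounds the contribution of the band by
\[
O_\eta(u_0)+\sum_{u=2u_0,4u_0,\dots}\Big(O_\eta(u)-\frac{du}{2M}\Big)^+ .
\]
The sum stops once $u\ge1$, so it has at most $C\Lambda$ terms. Since $(x-c)^+\le x^2/c$ for $c>0$, the integrated expectation is at most
\[
C\Lambda\Big(\frac{d\,(u_0/d)^{1-1/a}}T\Big)^{1/2}+\frac{C\Lambda^2(u_0/d)^{-1/a}}{Td}+\frac{C\Lambda}T\ \le\ C\Lambda^2d^2(Td^3)^{-a/(a+1)}+\frac{C\Lambda}T .
\]
The quantity $d^2(Td^3)^{-a/(a+1)}$ is monotone in $d$. It equals $T^{-2/3}$ at $d=\delta$ and $T^{-a/(a+1)}$ at $d=1$. Summing over the at most $C\Lambda$ values of $d$ and using $\mathrm dH\le M\dd\eta$ proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ci}]
Write $\sigma=\sigma(\psi)$, $R_T=\sum_i|\omega_i^{\mathsf C}|R_{iT}$ and $r_T=\sqrt T\,\E R_T$. Let $R(I)$ be the same quantity as $R_T$, computed from the observations in $I$. Then
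\begin{equation}\label{eq:basic}
\big|\sqrt T(\widehat\theta-\theta)-\nu_T\psi\big|\le\sqrt TR_T,\qquad
\widehat b=\frac1K\sum_j\sqrt nR(I_j)-\sqrt nR(I_*).
\end{equation}

Suppose that $\zeta_j$ is a fixed function of the observations in $I_j$, with $\|\zeta_j\|_p\le C$. By \eqref{eq:dav}, the average of $\zeta_1,\dots,\zeta_K$ has variance at most $C(K^{-1}+\alpha_n^{1-2/p})\le CT^{-\gamma}$. We use this twice. Below, $\delta=CT^{-\gamma}$ with suitable constants, and we may assume that $\delta\le1$.

First take $\zeta_j=\sqrt nR(I_j)$. Since $\E\sqrt nR(I_*)\le CK^{-1/2}$, relations \eqref{eq:basic} and \eqref{eq:mono} give
\begin{equation}\label{eq:bhat}
\E|\widehat b-r_n|\le\delta,\qquad r_T\le r_n+\delta .
\end{equation}
Next take $\zeta_j=|L_j|$, where $L_j=n^{-1/2}\sum_{t\in I_j}(\psi(Z_t)-P\psi)$. By Lemma~\ref{lem:gauss}, $\E|L_j|$ is within $Cn^{-\gamma}$ of $\sigma\sqrt{2/\pi}$. Applying \eqref{eq:basic} to each block gives
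\[
\Big|\frac{\sqrt n}K\sum_j|\widehat\theta(I_j)-\widehat\theta|-\frac1K\sum_j|L_j|\Big|\le\widehat b+\sqrt nR(I_*)+\sqrt n|\widehat\theta-\theta| .
\]
The last two terms have means at most $CT^{-1/4}$. Hence there is a variable $e_T\ge0$ with $\E e_T\le\delta$ and
\begin{equation}\label{eq:shat}
\sigma-e_T\le\widehat\sigma\le\sigma+\sqrt{2\pi}\,\widehat b+e_T .
\end{equation}

Put $\rho=\sqrt\delta$, $\sigma_*=(\sigma-\rho)^+$ and $r_*=(r_T-2\rho)^+$. By \eqref{eq:bhat}, \eqref{eq:shat} and Markov's inequality, we have $\widehat\sigma\ge\sigma_*$ and $\widehat b\ge r_*$ outside an event of probability at most $2\rho$.

Choose a non-random $u\in(0,\beta)$ that attains the infimum in \eqref{eq:ci} for the pair $(\sigma_*,r_*)$ up to $\varepsilon/3$. Put $z=z_{1-(\beta-u)/2}$. Outside the exceptional event, $\widehat\kappa\ge z\sigma_*+r_*/u-\varepsilon/3$. By \eqref{eq:basic}, $\theta\notin\mathcal C_T(\varepsilon)$ then implies
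\[
\sqrt TR_T>r_*/u+\varepsilon/3\qquad\text{or}\qquad|\nu_T\psi|>z\sigma_*+\varepsilon/3 .
\]
By Markov's inequality, the first event has probability at most
\[
\frac{r_*+2\rho}{r_*/u+\varepsilon/3}\le u+\frac{6\rho}\varepsilon .
\]
For the second, let $\Phi(x)=\min\{1,3(|x|-z\sigma_*)^+/\varepsilon\}$, which is $(3/\varepsilon)$-Lipschitz, and let $\Gamma$ be standard normal. By Lemma~\ref{lem:gauss} and $|\sigma-\sigma_*|\le\rho$, the second event has probability at most
\[
\E\Phi(\nu_T\psi)\le\E\Phi(\sigma_*\Gamma)+C\rho/\varepsilon\le\beta-u+C\rho/\varepsilon .
\]
Adding the three probabilities proves the coverage bound. Taking $u=\beta/2$ in \eqref{eq:ci} and using \eqref{eq:bhat} and \eqref{eq:shat} gives $\E\widehat\kappa\le C$.

For part (b), Theorem~\ref{thm:main}(a) gives $r_n\to0$. By \eqref{eq:bhat} and \eqref{eq:shat}, $\widehat b\to0$ and $\widehat\sigma\to\sigma$ in probability. For every fixed $u\in(0,\beta)$,
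\[
z_{1-\beta/2}\,\widehat\sigma\le\widehat\kappa\le z_{1-(\beta-u)/2}\,\widehat\sigma+\widehat b/u .
\]
Letting $T\to\infty$ and then $u\to0$ gives the limit of $\widehat\kappa$. Finally, $\sqrt T(\widehat\theta-\theta)$ tends in distribution to $\mathcal N(0,\sigma^2)$ by \eqref{eq:basic}, which gives exact asymptotic coverage when $\sigma>0$.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[\bf Proof of Proposition~\ref{prop:low}]
Choose $s\in(2,q)$ with $a>s/(s-2)$, and then $\lambda>0$ with $q(1-\lambda)>s$. We check that $\int w^{1-\lambda}v^\lambda\dd H$ is finite.

(i) Here $v\le1$, and Markov's inequality gives
\[
w^s\le m\le\min\{\P(Y<\eta),\P(Y\ge\eta)\}\le C(1+|G(\eta)|)^{-q}.
\]
The integral is at most $C\int_\R(1+|x|)^{-q(1-\lambda)/s}\dd x<\infty$.

(ii) The integrand is bounded for $|\eta|\le1$. For $|\eta|>1$, take $c=2|\eta|$ in the definition of $w$. On $\{|V_\eta|>c\}$ we have $|Y|>|\eta|$ and $|V_\eta|\le2|Y|$. Also $m\le C|\eta|^{1-2q}$. Hence $w\le C|\eta|^{1-2q/s}$ and $v\le C|\eta|$. The integrand is at most $C|\eta|^{1-2q(1-\lambda)/s}$, which is integrable.

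(iii) For $\eta>1$, the bounds from (ii) apply. For $\eta\le1$, we have $v\le C$ and $m\le\eta\,\P(Y<\eta)\le C\eta^{1+2q}$. Taking $c=1/\eta$ gives $w\le C\eta^{2q/s-1}$. Since $2q/s-1>1$, the integral against $\eta^{-2}\dd\eta$ is finite once $\lambda$ is small enough.

(iv) Here $v\le1$, $w^s\le\min\{\eta,1-\eta\}$ and $\mathrm dH\le C\dd\eta/(\eta(1-\eta))$, so the integral is finite.

We turn to regularity, using the sets $U_\eta^\pm$ from the proof of Lemma~\ref{lem:thr}. Suppose that $\E[V_{\eta'}-V_\eta\mid X]>0$ a.s.\ whenever $\eta<\eta'$. This always holds for means and expectiles, and for quantiles it is the last condition in the proposition. For $\eta<\eta'$ and $B=U_{\eta'}^+\setminus U_\eta^-$, optimality gives
\[
P[\1_BV_{\eta'}]\le0\le P[\1_BV_\eta].
\]
Hence $\P(X\in B)=0$. The open intervals $(|U_\eta^-|,|U_\eta^+|)$ are therefore disjoint for distinct $\eta$, and only countably many are nonempty. So
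\begin{equation}\label{eq:uniq}
|U_\eta^-|=|U_\eta^+|\quad\text{for $H$-almost every }\eta,
\end{equation}
which implies regularity.

For quantiles, \eqref{eq:uniq} is equivalent to a.s.\ uniqueness of the fit. Indeed, the families $U_\eta^-$ and $U_\eta^+$ each define a population minimizer, and uniqueness forces these to agree. Conversely, under \eqref{eq:uniq} the upper level sets of any two minimizers agree a.s.\ for almost every $\eta$. By Fubini's theorem the two minimizers agree a.s., because $H$ charges every interval.

Finally, let the data be independent and put $B=U_\eta^+\setminus U_\eta^-$. For quantiles, $P[\1_BV_\eta]=0$ and $|V_\eta|\ge\min\{\tau,1-\tau\}$. So $\var(\1_BV_\eta)=0$ forces $\P(X\in B)=0$, and regularity implies \eqref{eq:uniq}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:tail}]
(a) For almost every $\eta$, $m(\eta)\le2F(\eta)(1-F(\eta))$. The function $\widetilde V$ in \eqref{eq:trunc} satisfies $\|\widetilde V\|_2^2\le2m(\eta)$. The class $\{\1_U\widetilde V\}$ is a VC-subgraph class of bounded index with envelope $|\widetilde V|$. For independent data, such a class satisfies $\E\sup_U|\nu_T(\1_U\widetilde V)|\le C\|\widetilde V\|_2$ (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). Thus $\sqrt T\,\E R_T(\eta)\le C\sqrt{m(\eta)}$, which is $G$-integrable.

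Since $V_\eta$ is bounded, Lemma~\ref{lem:mono} applies at almost every $\eta$. Dominated convergence gives the claim about the bias. As in Lemma~\ref{lem:env}, $\|\SC_i\|_2\le\int\sqrt m\dd G<\infty$. The remaining claims follow from \eqref{eq:exp} and the classical central limit theorem.

(b) By symmetry, assume that $J$ diverges in the upper tail, and put $\pi(\eta)=\P(Y\ge\eta)$. Write $Y=F^{-1}(\Upsilon)$ with $\Upsilon$ uniform. Let $\eta_-=F^{-1}(\tau/2)$ and $\eta_+=F^{-1}((1+\tau)/2)$. Define
\[
X=\begin{cases}2\Upsilon/\tau,&\Upsilon\le\tau/2,\\ (2\Upsilon-1-\tau)/(1-\tau),&\Upsilon>(1+\tau)/2,\\ 0,&\text{otherwise.}\end{cases}
\]
An increasing affine map moves $X$ into a compact subset of $\A$ without affecting recalibration. Given $X=x>0$, the first branch has probability $\tau$ and the second has probability $1-\tau$.

For $\eta\le\eta_-$, we have $\E[V_\eta\mid X]\le0$, so $\R$ is a minimizing set. For $\eta>\eta_+$, put $B_\eta=\{X>1-2\pi(\eta)/(1-\tau)\}$, which has probability $\pi(\eta)/(1-\tau)$. The conditional mean $\E[V_\eta\mid X]$ is zero on $B_\eta$ and positive elsewhere. So $\emptyset$ and $B_\eta$ are both minimizing sets, and $\var(\1_{B_\eta}V_\eta)=\tau\pi(\eta)$.

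We may therefore choose the population minimizer $g$ with values in $[\eta_-,\eta_+]$. Then $\myS(X,Y)-\SC$ is bounded. By \eqref{eq:exp}, it suffices to show that $\sqrt TR_T$ is not tight. For $\eta_*\in\A$ with $\eta_*>\eta_+$, \eqref{eq:R} gives
\[
\sqrt TR_T\ge\Xi_T:=\int_{\eta_+}^{\eta_*}\big(-\nu_T(\1_{B_\eta}V_\eta)\big)^+\dd G(\eta).
\]
Put $J_*=\int_{\eta_+}^{\eta_*}\sqrt{\tau\pi(\eta)}\dd G(\eta)$. Minkowski's inequality gives $\|\Xi_T\|_2\le J_*$. By the central limit theorem and dominated convergence, $\E\Xi_T/J_*$ tends to the mean of the positive part of a standard normal variable, which exceeds $1/3$. The Paley--Zygmund inequality yields
\[
\liminf_{T\to\infty}\P\big(\sqrt TR_T\ge J_*/6\big)\ge1/36 .
\]
Since $J_*$ can be arbitrarily large, $\sqrt TR_T$ is not tight.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:lower}]
\emph{An independent example.} Let $X$ be uniform on $(1/4,3/4)$, and let $Y$ be Bernoulli$(X)$ given $X$. With $h=T^{-1/3}$ and $\eta\in(1/4,3/4)$,
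\[
R_T(\eta)\ge\big(P_T[\1\{\eta-h\le X<\eta\}(Y-\eta)]\big)^+ .
\]
For large $T$, the average has mean $-T^{-2/3}$, and its variance is asymptotic to $2\eta(1-\eta)T^{-4/3}$. It is asymptotically normal because $Th\to\infty$. Hence $\liminf T^{2/3}\E R_T(\eta)>0$, and Fatou's lemma gives $\liminf T^{2/3}\E R_T>0$.

\emph{An example with rare episodes.} Fix $c_0\in(0,1]$ and put $L=\lfloor T^{1/(a+1)}\rfloor$. At each time, independently, an episode starts with probability $c_0/T$. Each episode carries its own fair coin with values in $\{0,1\}$. If an episode started in $(t-L,t]$, let $X_t=1/2$ and let $Y_t$ be the coin of the latest such episode. Otherwise, let $X_t=1/4$ and let $Y_t$ be a new Bernoulli$(1/4)$ variable. This process is stationary, and the forecast is calibrated.

We have $\alpha_j=0$ for $j\ge L$. For $j<L$, delete the episodes that start in $(-L,0]$. This makes the future independent of the past, and it changes the future with probability at most $L/T$. So $\alpha_j\le2L/T\le2L^{-a}\le2j^{-a}$, and the law belongs to $\mathcal P_a$.

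With probability tending to $c_0e^{-c_0}/2$, exactly one episode meets the sample, it lies entirely within the sample, and its coin is $1$. On this event, raising the forecast $1/2$ to $1$ lowers the average score by $L/(4T)$. Hence $\E R_T\ge cT^{-a/(a+1)}$ for large $T$. Together with the first example, this proves (a).

For (b), let $\P_0$ be the independent law in the statement, under which $\DSCp=0$. Under the episode law,
\[
\DSCp=\var(X)=:\theta_T\sim c_0L/(16T).
\]
With probability tending to $e^{-c_0}$, no episode meets the sample. Given this event, the sample has law $\P_0$. Uniform coverage therefore implies that, under $\P_0$, the interval misses $\theta_T$ with probability at most $\beta e^{c_0}+o(1)$. It misses $0$ with probability at most $\beta+o(1)$. Choose $c_0$ so small that $\beta(1+e^{c_0})<1$. Then, with probability bounded away from zero, the interval contains both $0$ and $\theta_T$.
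\end{proof}

\end{document}
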